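\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\t{\mathfrak{t}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A symplectic Campana--Peternell theorem for GKM spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Tolman showed that a Hamiltonian GKM space has a basis of canonical classes, analogous to Schubert classes, whenever a generic component of its moment map is index increasing. We determine exactly when this calculus comes from the graph of a flag manifold. A GKM space has the labelled graph of a coadjoint orbit if and only if its tangent bundle is nef on every invariant two-sphere. Equivalently, every generic component of the moment map is index increasing, with indices counted as representations. In this case the integral equivariant cohomology ring and the Chern classes are those of a flag manifold, and the canonical classes are the Schubert classes. This is a symplectic form of the Campana--Peternell conjecture. It holds in every dimension and for tori of every rank, and no complex structure is assumed.
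\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}

Fix a compact torus $T$ with Lie algebra $\t$ and weight lattice $\ell^*\subset\t^*$. Consider a Hamiltonian action of $T$ on a compact connected symplectic manifold $(M,\omega)$ of dimension $2n>0$, with moment map $\Phi\colon M\to\t^*$. The triple $(M,\omega,\Phi)$ is a {\bf GKM space} if the fixed set $V=M^T$ is finite and the weights at each fixed point are pairwise linearly independent.

Each weight space at $p\in V$ is then tangent to an invariant two-sphere, which contains exactly one other fixed point $q$. These spheres are the edges of the {\bf GKM graph}. As in \cite{GT}, we label the vertex $p$ by $\Phi(p)$ and the edge $(p,q)$ by the weight $\eta(p,q)\in\ell^*$ of the sphere at $q$. Thus $\eta(q,p)=-\eta(p,q)$, and
\begin{equation}\label{eq:area}
\Phi(q)-\Phi(p)=A(p,q)\,\eta(p,q),
\end{equation}
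where $A(p,q)>0$ is the (normalized) {\bf area} of the sphere. We set $A(p,q)=0$ if $(p,q)$ is not an edge.

A vector $\xi\in\t$ is {\bf generic} if no weight vanishes on it. Then $\Psi=\Phi^\xi=\langle\Phi,\xi\rangle$ is a Morse function. We write $p\to q$ if $(p,q)$ is an edge and $\Psi(p)<\Psi(q)$. The negative normal space $\nu^-(p)$ has weights $\eta(r,p)$ for $r\to p$; these are the weights at $p$ which are {\bf positive} on $\xi$. Let $\lambda(p)$ be their number and $\Lambda_p^-$ their product.

The function $\Psi$ is {\bf index increasing} if $p\to q$ implies $\lambda(p)<\lambda(q)$. In this case Goldin and Tolman \cite[Theorem 1.6]{GT} construct, for each $p\in V$, an integral {\bf canonical class} $\alpha_p\in H_T^{2\lambda(p)}(M;\Z)$. It restricts to $\Lambda_p^-$ at $p$, and to zero at every other $q$ with $\lambda(q)\le\lambda(p)$. They also compute all of its restrictions from the labelled graph. On a flag manifold these are the Schubert classes. In general, however, they lack the positivity which is characteristic of Schubert calculus \cite[Example 5.2]{GT}. The purpose of this paper is to identify the condition which singles out flag manifolds among all GKM spaces.

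\begin{definition}\label{de:nef}
A GKM space is {\bf nef} if for every edge $(p,q)$ there is a bijection $r\mapsto r'$, from the neighbors of $p$ other than $q$ to the neighbors of $q$ other than $p$, such that
\begin{equation}\label{eq:nef}
\eta(p,r)-\eta(q,r')=a_r\,\eta(p,q)\quad\text{with }a_r\in\Z_{\ge0}.
\end{equation}
\end{definition}

Bijections with $a_r\in\Z$ always exist. They correspond to equivariant splittings of the normal bundle of the sphere into line bundles of degrees $a_r$; see \cite[\S2.1]{KSZ}. So $M$ is nef exactly if, on each of these spheres, $TM$ is a sum of equivariant line bundles of nonnegative degree.

\begin{theorem}\label{th:main}
Let $(M,\omega,\Phi)$ be a GKM space. The following are equivalent.
\begin{enumerate}
\item $M$ is nef.
\item For every generic $\xi$ and every edge $p\to q$, the space $\nu^-(p)$ embeds in $\nu^-(q)$ as a complex representation of the subgroup $\ker\eta(p,q)\subset T$.
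\item There are a compact connected semisimple Lie group $G$, a coadjoint orbit $\O$ of $G$, and a homomorphism $T\to G$, such that $\O$ is a GKM space for $T$ whose labelled graph is isomorphic to that of $M$ (after adding a constant to $\Phi$).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:main}
Let $M$ be a nef GKM space, and let $\O$ be as in Theorem~\ref{th:main}.
\begin{itemize}
\item There is an isomorphism of $H^*(BT;\Z)$-algebras $H_T^*(M;\Z)\cong H_T^*(\O;\Z)$ which preserves the equivariant Chern classes and, over $\R$, the equivariant symplectic class. In particular, $H^*(M;\Z)\cong H^*(\O;\Z)$.
\item For every generic $\xi$, this isomorphism takes the canonical classes to the Schubert classes.
\item The structure constants defined by $\alpha_p\alpha_q=\sum_r c_{pq}^r\alpha_r$ are polynomials in the positive weights with nonnegative integer coefficients.
\end{itemize}
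\end{corollary}

\begin{remark}[{\bf Transversality}]
Condition (2) is the representation-theoretic form of the Palais--Smale condition. Suppose that $M$ has an invariant K\"ahler metric for which the flow up from $p$ meets the flow down from $q$ transversally. Comparing tangent spaces at a point of the sphere joining $p$ and $q$ shows that $\nu^-(p)$ is a quotient of $\nu^-(q)$ as a representation of $\ker\eta(p,q)$. One cannot replace these representations by their dimensions; see Example~\ref{ex:LG}.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} identifies the labelled graph of $M$, and hence every invariant which the graph determines. We do not prove that $M$ is diffeomorphic or symplectomorphic to $\O$. Our argument also does not apply to actions which are not GKM.
\end{remark}

Since no group larger than $T$ acts on $M$, the Weyl group has to be built from the graph. In Section~\ref{se:residue} we prove an identity for sums over paths of length two. In Section~\ref{se:parallel} we compare this identity on the two sides of a wall in $\t$, and find that exchanging the ends of all edges with a given direction is a symmetry of the graph. These symmetries need not be reflections, because unrelated edges can be parallel when $T$ is small. In Section~\ref{se:reflection} we cut them into reflections by a Perron--Frobenius argument. Section~\ref{se:proof} constructs the root system, and Section~\ref{se:examples} contains examples.

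Theorem~\ref{th:main} has several relatives in the literature. Campana and Peternell \cite{CP} conjectured that a Fano manifold with nef tangent bundle is a flag manifold, and a proof has recently been announced in \cite{Li}. That statement concerns projective varieties. It does not imply ours, since a GKM space need not have any invariant K\"ahler structure \cite{To}. For other recent work which compares Hamiltonian GKM spaces with Fano manifolds, see \cite{Ho,KSZ}. Goertsches and Wiemeler \cite{GW1,GW2} study GKM graphs under Riemannian curvature hypotheses, assuming at least that any three weights at a fixed point are independent. This makes two-dimensional faces available; we have no such faces, and we allow $\dim T=2$. Gonzales and Lowen \cite{GL} study toric varieties all of whose Bia\l ynicki-Birula decompositions are stratifications.

The classes in Section~\ref{se:residue} are modelled on the stable envelopes of Maulik and Okounkov \cite{MO}, in the form in which Rim\'anyi and Varchenko \cite{RV} use them to characterize Chern--Schwartz--MacPherson classes of Schubert cells. The wall-crossing argument was suggested by the classical Yang--Baxter equation in \cite{MO}. Coxeter groups have been recovered from graphs with many reflections by Marc \cite{Ma}; see also M\"unch \cite{Mu}. We do not use the results of these papers.

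\section{A residue identity}\label{se:residue}

We use three standard facts about a GKM space. Here $S(\t^*)=H^*(BT;\R)$, and we halve cohomological degrees.
\begin{itemize}
\item[(F1)] If $c\in H_T^*(M;\R)$ and $(p,q)$ is an edge, then $c(p)\equiv c(q)$ modulo $\eta(p,q)$.
\item[(F2)] Given a generic $\xi$ and $p\in V$, there is a class $\gamma_p$ of degree $\lambda(p)$ such that $\gamma_p(p)=\Lambda_p^-$, and $\gamma_p(q)=0$ for all $q\ne p$ with $\Psi(q)\le\Psi(p)$. This is due to Kirwan; see \cite[Lemma 2.5]{GT}.
\item[(F3)] For any $\xi\in\t$, every local minimum of $\Phi^\xi$ is global, and the set of minima is connected \cite{At}. In particular, the GKM graph is connected.
\end{itemize}
By \eqref{eq:area} and the GKM condition, two vertices are joined by at most one sphere.

\begin{lemma}\label{le:12}
Conditions (1) and (2) of Theorem~\ref{th:main} are equivalent.
\end{lemma}

\begin{proof}
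Fix an edge $(p,q)$ and let $\eta=\eta(p,q)$. Two weights agree on $\ker\eta$ exactly if they differ by an integer multiple of $\eta$. If \eqref{eq:nef} holds, then each normal weight $\beta=\eta(r,p)$ at $p$ is paired with the weight $\beta+a_r\eta$ at $q$. If $\eta$ and $\beta$ are positive, so is $\beta+a_r\eta$. This proves (2).

Conversely, assume (2). The normal spaces to the sphere at $p$ and $q$ are isomorphic representations of $\ker\eta$. List the normal weights in one class modulo $\Z\eta$ as $\beta+k_i\eta$ at $p$ and $\beta+k_i'\eta$ at $q$, where both sequences $(k_i)$ and $(k_i')$ are decreasing. Suppose that $k_i'<k_i$ for some $i$. Since $\beta$ and $\eta$ are independent, there is a generic $\xi$ with $\langle\eta,\xi\rangle=1$ and $k_i'<-\langle\beta,\xi\rangle<k_i$. Then at least $i$ of these weights are positive at $p$, and at most $i-1$ at $q$. This contradicts (2), so $k_i'\ge k_i$ for all $i$.
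\end{proof}

\begin{lemma}\label{le:isotropy}
Let $M$ be nef, let $H\subset T$ be a closed subgroup, and let $N$ be a component of $M^H$ of positive dimension. Then $N$ is a nef GKM space. Its edges at a vertex $p\in N$ are the edges of $M$ at $p$ whose labels are trivial on $H$.
\end{lemma}

\begin{proof}
The description of the edges holds because $T_pN=(T_pM)^H$. If $\eta(p,q)$ is trivial on $H$, then by \eqref{eq:nef} the label $\eta(p,r)$ is trivial on $H$ exactly if $\eta(q,r')$ is. So the bijection restricts to $N$.
\end{proof}

From now until the end of Section~\ref{se:reflection}, $M$ is nef. Fix a generic $\xi$, and let $\hbar$ be a variable of degree one. For $y\in V$, let
$$P_y=\prod_\beta(\hbar+\beta),$$
where $\beta$ runs over the negative weights at $y$.

Consider an edge $z\to y$. The bijection \eqref{eq:nef} pairs each positive weight at $z$ with a positive weight at $y$. Let $F(z,y)$ be the set of positive weights at $y$, other than $\eta(z,y)$, which are paired with negative weights at $z$. Since $-\eta(z,y)$ is a negative weight at $z$, we have
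\begin{equation}\label{eq:flip}
P_z\equiv\hbar\,P_y\prod_{\beta\in F(z,y)}(\hbar+\beta),
\qquad
\frac{\Lambda_y^-}{\eta(z,y)}\equiv\Lambda_z^-\prod_{\beta\in F(z,y)}\beta
\end{equation}
modulo $\eta(z,y)$.

\begin{lemma}\label{le:classes}
Fix $x\in V$. There are homogeneous polynomials $f_y\in S(\t^*)[\hbar]$ of degree $\lambda(y)$, for $y\in V$, with the following properties.
\begin{itemize}
\item $f_x=\Lambda_x^-$, and $f_y=0$ for all $y\ne x$ with $\Psi(y)\le\Psi(x)$.
\item If $\Psi(y)>\Psi(x)$, then $\hbar$ divides $f_y$, and for every edge $z\to y$,
\begin{equation}\label{eq:f}
f_y\equiv\hbar\,f_z\prod_{\beta\in F(z,y)}(\hbar+\beta)\mod\eta(z,y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We construct a class $c\in H_T^*(M;\R)[\hbar]$ of degree $n$ with $c(y)=P_yf_y$ for all $y$. Begin with $c=P_x\gamma_x$, which has the required values where $\Psi\le\Psi(x)$. We treat the remaining vertices $y$ in order of increasing $\Psi$. Adding a multiple of $\gamma_y$ does not change $c$ at the vertices already treated.

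The polynomial $P_y$ is monic in $\hbar$, so we can divide with remainder: $c(y)=P_yf+g$. For each edge $z\to y$, (F1) and \eqref{eq:flip} give
$$c(y)\equiv P_zf_z\equiv P_y\cdot\hbar f_z\prod_{\beta\in F(z,y)}(\hbar+\beta)\mod\eta(z,y).$$
By uniqueness of division modulo $\eta(z,y)$, the polynomial $f$ satisfies \eqref{eq:f}, and $\eta(z,y)$ divides $g$. By \eqref{eq:f}, it also divides $f_0=f|_{\hbar=0}$. The weights $\eta(z,y)$ are pairwise independent, so $\Lambda_y^-$ divides both $g$ and $f_0$. Replace $c$ by
$$c-\frac{g+P_yf_0}{\Lambda_y^-}\,\gamma_y,$$
and set $f_y=f-f_0$.
\end{proof}

Given $\xi_0,\xi_1\in\t$, define a skew form on $\t^*$ by
$$[\beta,\beta']=\langle\beta,\xi_1\rangle\langle\beta',\xi_0\rangle-\langle\beta,\xi_0\rangle\langle\beta',\xi_1\rangle.$$
We call it {\bf admissible} if $[\beta,\beta']\ne0$ for any two distinct weights at the same fixed point. This holds for generic pairs $(\xi_0,\xi_1)$.

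\begin{prop}\label{pr:residue}
Let $M$ be nef, let $\xi$ be generic, and let $[\cdot,\cdot]$ be admissible. If $\Psi(x)<\Psi(y)$, then
\begin{equation}\label{eq:residue}
\sum_{x\to z\to y}\frac1{[\eta(z,y),\eta(x,z)]}+B(x,y)=0.
\end{equation}
Here $B(x,y)=0$ if $(x,y)$ is not an edge, and otherwise
$$B(x,y)=\sum_{\substack{r\to y\\ r\ne x}}\frac1{[\eta(x,y),\eta(r,y)]}-\sum_{r\to x}\frac1{[\eta(x,y),\eta(r,x)]}.$$
\end{prop}

\begin{proof}
For $v\in V$ write $f_v/\Lambda_v^-=\sum_k\hbar^kR_v^{(k)}$. Then $R_v^{(k)}$ is a rational function of degree $-k$ with denominator $\Lambda_v^-$, and $R_v^{(0)}=\delta_{xv}$. Suppose that $\Psi(v)>\Psi(x)$ and $z\to v$. By \eqref{eq:flip} and \eqref{eq:f}, on the hyperplane $\eta(z,v)=0$ we have
\begin{equation}\label{eq:R}
\eta(z,v)\sum_k\hbar^kR_v^{(k)}=\hbar\prod_{\beta\in F(z,v)}\Bigl(1+\frac\hbar\beta\Bigr)\sum_k\hbar^kR_z^{(k)}.
\end{equation}
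A homogeneous rational function of negative degree without poles is zero. So the terms of order $\hbar$ show that $R_v^{(1)}=1/\eta(x,v)$ if $x\to v$, and that $R_v^{(1)}=0$ otherwise. The terms of order $\hbar^2$ now show that, on $\eta(z,y)=0$,
$$\eta(z,y)R_y^{(2)}=
\begin{cases}
1/\eta(x,z)&\text{if }x\to z,\\
\sum_{\beta\in F(x,y)}1/\beta&\text{if }z=x,\\
0&\text{otherwise.}
\end{cases}$$

Restrict to the plane of vectors $s\xi_1+t\xi_0$. Since $R_y^{(2)}$ has degree $-2$, the expression $R_y^{(2)}(s\,dt-t\,ds)$ is a rational one-form on $\CP^1$. It has at most simple poles, at the points $\eta(z,y)=0$. For linear forms $\beta$ and $\beta'$ with $[\beta,\beta']\ne0$,
$$\frac{s\,dt-t\,ds}{\beta\beta'}=\frac{d\log(\beta'/\beta)}{[\beta,\beta']}.$$
Therefore the residue theorem gives \eqref{eq:residue}, with $B(x,y)$ replaced by $\sum_{\beta\in F(x,y)}1/[\eta(x,y),\beta]$ when $(x,y)$ is an edge. This sum equals $B(x,y)$, because $[\eta(x,y),\cdot\,]$ takes the same value on paired weights.
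\end{proof}

\section{Parallel edges}\label{se:parallel}

An {\bf automorphism} is a permutation of $V$ which preserves the function $A$. It takes edges to edges of the same area, but it need not preserve labels.

Let $\alpha$ be the label of some edge. Each vertex lies on at most one edge whose label is proportional to $\alpha$. Let $\sigma_\alpha$ be the involution of $V$ which exchanges the ends of every such edge and fixes all other vertices. Similarly, let $s_\alpha$ exchange the ends of the edges whose label is exactly $\pm\alpha$.

\begin{prop}\label{pr:auto}
If $M$ is nef, then $\sigma_\alpha$ and $s_\alpha$ are automorphisms.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_\alpha$. Choose $\xi_0\in\t$ which is annihilated by $\alpha$, but by no label that is not proportional to $\alpha$. Choose $\xi_1$ with $\langle\alpha,\xi_1\rangle=1$ so that $[\cdot,\cdot]$ is admissible. Then $[\alpha,\beta]=\langle\beta,\xi_0\rangle$. The function $h=\Phi^{\xi_0}$ on $V$ is $\sigma$-invariant. If $\sigma v\ne v$, write $\eta(v,\sigma v)=l_v\alpha$ and let $u_v=1/|l_v|$. If $\sigma v=v$, let $u_v=0$.

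Suppose that $\Delta=h(y)-h(x)>0$. For small $\epsilon>0$, subtract \eqref{eq:residue} for $\xi_0-\epsilon\xi_1$ from \eqref{eq:residue} for $\xi_0+\epsilon\xi_1$. Only the edges parallel to $\alpha$ change orientation, so at most four terms survive. An edge $e$ from $\{x,\sigma x\}$ to $\{y,\sigma y\}$ satisfies $\langle\eta(e),\xi_0\rangle=\Delta/A(e)$. Hence the four contributions are
\begin{align*}
-u_xA(\sigma x,y)/\Delta&\quad\text{from the path }(x,\sigma x,y),\\
u_yA(x,\sigma y)/\Delta&\quad\text{from the path }(x,\sigma y,y),\\
-u_yA(x,y)/\Delta&\quad\text{from the term }r=\sigma y\text{ of }B(x,y),\\
u_xA(x,y)/\Delta&\quad\text{from the term }r=\sigma x\text{ of }B(x,y).
\end{align*}
We conclude that, whenever $h(x)\ne h(y)$,
\begin{equation}\label{eq:wall}
u_x\bigl(A(\sigma x,y)-A(x,y)\bigr)=u_y\bigl(A(x,\sigma y)-A(x,y)\bigr).
\end{equation}

If $\sigma$ moves $x$ and fixes $y$, this says that $A(\sigma x,y)=A(x,y)$. Suppose that $\sigma$ moves both, and put
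$$a=A(x,y),\quad b=A(\sigma x,y),\quad c=A(x,\sigma y),\quad e=A(\sigma x,\sigma y).$$
Applying \eqref{eq:wall} to $(x,y)$, $(\sigma x,y)$ and $(x,\sigma y)$ gives
$$u_x(b-a)=u_y(c-a),\quad u_x(a-b)=u_y(e-b),\quad u_x(e-c)=u_y(a-c).$$
Thus $c+e=a+b$ and $b+e=a+c$, so $e=a$ and $b=c$. If moreover $u_x\ne u_y$, then the first equation shows that all four numbers are equal.

Therefore both $\sigma_\alpha$ and $s_\alpha$ preserve $A(x,y)$ whenever $h(x)\ne h(y)$. If $h(x)=h(y)$, then $(x,y)$ is an edge only if $y=\sigma x$, and the claim is clear.
\end{proof}

Let $d(x,y)$ be the least total area of a path from $x$ to $y$. This is a metric on $V$, and automorphisms are isometries. Let $X_\alpha$ be the set of vertices $x$ such that $\sigma_\alpha x\ne x$ and $\eta(x,\sigma_\alpha x)$ is a positive multiple of $\alpha$.

\begin{prop}\label{pr:fold}
If $M$ is nef, then $d(x,y)\le d(x,\sigma_\alpha y)$ for all $x,y\in X_\alpha$.
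\end{prop}

\begin{proof}
Write $\sigma=\sigma_\alpha$. Consider the map $V\to V$ which is $\sigma$ on $\sigma X_\alpha$ and the identity elsewhere. It is enough to show that it sends the ends of each edge $e$ to points at distance at most $A(e)$. By Proposition~\ref{pr:auto}, this is clear unless $e=(u,\sigma v)$ for distinct $u,v\in X_\alpha$. In that case we must show that $d(u,v)\le A(e)$.

The label $\beta=\eta(e)$ is not proportional to $\alpha$. Let $K$ be the identity component of $\ker\alpha$, let $H=K\cap\ker\beta$, and let $N$ be the component of $M^H$ through $u$. A label is trivial on $H$ exactly if its restriction to $K$ is an integer multiple of $\beta|_K$. By Proposition~\ref{pr:auto}, $(\sigma u,v)$ is an edge of area $A(e)$. By \eqref{eq:area}, its label agrees with $\beta$ on $K$. Hence $N$ contains the edges $(u,\sigma u)$ and $(\sigma u,v)$.

Choose $\xi_0$ with $\langle\alpha,\xi_0\rangle=0$ and $\langle\beta,\xi_0\rangle=1$. Every label of $N$ takes an integer value on $\xi_0$, and this value is zero only for labels proportional to $\alpha$. Choose a generic $\xi$ close to $\xi_0$ with $\langle\alpha,\xi\rangle>0$. Then $u\to\sigma u\to v$.

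By Lemma~\ref{le:isotropy}, Proposition~\ref{pr:residue} applies to the pair $(u,v)$ in $N$. The term $z=\sigma u$ is not zero, so it is not the only term. Thus $N$ contains either an edge $u\to v$, or a path $u\to z\to v$ with $z\ne\sigma u$. Also $z\ne\sigma v$, because $v\to\sigma v$. In either case we obtain a path from $u$ to $v$ all of whose labels are at least $1$ on $\xi_0$. By \eqref{eq:area}, its total area is at most $\langle\Phi(v)-\Phi(u),\xi_0\rangle=A(e)$.
\end{proof}

\section{The reflection group}\label{se:reflection}

The goal of this section is to factor each $\sigma_\alpha$ into automorphisms which act as reflections on a Euclidean space. The {\bf support} of a permutation is the set of points which it moves. Permutations of $V$ act orthogonally on the space $\R^V$ of functions, with its standard inner product.

\begin{definition}
A {\bf mirror} is an isometric involution $\rho\ne1$ of $(V,d)$, together with a decomposition $\supp\rho=Y\sqcup\rho Y$, such that
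\begin{itemize}
\item $d(x,y)\le d(x,\rho y)$ for all $x,y\in Y$, and
\item the pairs for which this inequality is strict form a connected graph on $Y$.
\end{itemize}
\end{definition}

Let $\mathcal K$ be the symmetric operator on $\R^V$ with matrix $e^{-d(x,y)}$. It commutes with all isometries. Given a mirror $\rho$, identify the functions $f$ such that $\rho f=-f$ with the functions on $Y$. On this subspace $\mathcal K$ has matrix $e^{-d(x,y)}-e^{-d(x,\rho y)}$, which is nonnegative and irreducible. By the Perron--Frobenius theorem, its largest eigenvalue $\theta_\rho$ is simple. The corresponding unit eigenfunction $\psi_\rho\in\R^V$ can be chosen positive on $Y$; it is then negative on $\rho Y$ and zero elsewhere. We call $\theta_\rho$ the {\bf level} of $\rho$.

\begin{lemma}\label{le:PF}
Let $\rho$ be a mirror.
\begin{itemize}
\item[(a)] If $\mathcal Kf=\theta f$ and $\theta\ge\theta_\rho$, then $\rho f=f-2\langle f,\psi_\rho\rangle\psi_\rho$. If $\theta>\theta_\rho$, then $\rho f=f$.
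\item[(b)] If $\rho'$ is a mirror and $\rho x=\rho'x\ne x$ for some $x$, then $\psi_{\rho'}=\pm\psi_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f-\rho f$ is negated by $\rho$ and lies in the $\theta$-eigenspace. So it is a multiple of $\psi_\rho$, and it is zero if $\theta>\theta_\rho$. Pairing with $\psi_\rho$ gives (a).

For (b), assume that $\theta_\rho\ge\theta_{\rho'}$, and let $c=\langle\psi_\rho,\psi_{\rho'}\rangle$. By (a), $\rho'\psi_\rho=\psi_\rho-2c\psi_{\rho'}$. Evaluating at $x$ gives $\psi_\rho(x)=c\psi_{\rho'}(x)$. So $c\ne0$, and the levels are equal. By symmetry $\psi_{\rho'}(x)=c\psi_\rho(x)$, and hence $c^2=1$.
\end{proof}

Now let $\sigma=\sigma_\alpha$, and join $x,y\in X_\alpha$ if $d(x,y)<d(x,\sigma y)$. For each component $Y$ of this graph, let $\rho$ agree with $\sigma$ on $Y\cup\sigma Y$ and fix all other vertices. We call $\rho$ a {\bf piece} of $\sigma$. Replacing $\alpha$ by a proportional label gives the same involutions; we fix one choice of $Y$ for each.

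If $x\in\supp\rho$ and $y\notin\supp\rho$, then $d(\sigma x,y)=d(x,\sigma y)=d(x,y)$ by Proposition~\ref{pr:fold}. So $\rho$ is an isometry, and hence a mirror. The pairs which $\rho$ exchanges are edges, and each edge belongs to exactly one piece.

If $x,y\in X_\alpha$ and $\eta(x,\sigma x)\ne\eta(y,\sigma y)$, then the isometry $s_{\eta(x,\sigma x)}$ takes $x$ to $\sigma x$ and fixes $y$. So $x$ and $y$ are not joined. Therefore the label $\eta_\rho=\eta(x,\rho x)$ does not depend on $x\in Y$. Define $g_\rho(x)=\sgn\psi_\rho(x)\cdot A(x,\rho x)$. Then
\begin{equation}\label{eq:piece}
\Phi(\rho x)=\Phi(x)+g_\rho(x)\,\eta_\rho\quad\text{for all }x\in V.
\end{equation}

\begin{lemma}\label{le:distinct}
If $\rho$ and $\rho'$ are pieces and $\psi_{\rho'}=\pm\psi_\rho$, then $\rho'=\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:piece}, $\sum_x\sgn\psi_\rho(x)\,\Phi(x)$ is a nonzero multiple of $\eta_\rho$. So $\eta_\rho$ and $\eta_{\rho'}$ are proportional. Thus $\rho$ and $\rho'$ are pieces of the same $\sigma_\alpha$, and they have the same support.
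\end{proof}

Call a pair of distinct vertices $x,y$ {\bf short} if $d(x,z)+d(z,y)>d(x,y)$ for all $z\ne x,y$. A short pair is an edge of area $d(x,y)$. Any two vertices are joined by a path of least area which consists of short edges. Every isometry takes short edges to short edges, whether or not it is an automorphism.

\begin{prop}\label{pr:euclid}
There is a Euclidean space $E$, and an embedding of $V$ as a spanning subset of $E$, such that every piece is the restriction of an orthogonal reflection.
\end{prop}

\begin{proof}
Call a piece {\bf short} if it contains a short edge. The level of an edge is the level of its piece.

\smallskip\noindent{\em Step 1: The embedding.}
Let $e$ be a short edge with piece $\rho$, and let $\phi$ be an isometry. The mirror $\phi\rho\phi^{-1}$ exchanges the ends of $\phi e$. By Lemma~\ref{le:PF}(b),
\begin{equation}\label{eq:transport}
\text{the piece $\rho'$ containing $\phi e$ satisfies }\psi_{\rho'}=\pm\phi\psi_\rho.
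\end{equation}
Let $E_\theta\subset\R^V$ be the span of the $\psi_\rho$ for short pieces of level $\theta$, and let $E$ be the orthogonal sum of the $E_\theta$. By \eqref{eq:transport}, every isometry preserves each $E_\theta$.

Map $x\in V$ to the orthogonal projection of its delta function to $E$. This map commutes with isometries, and its image spans $E$. Given $x\ne y$, choose a short edge $(x,\rho x)$ with $d(\rho x,y)<d(x,y)$, where $\rho$ is its piece. By the definition of a mirror, $\psi_\rho(x)$ and $\psi_\rho(y)$ have opposite signs. So the map is injective.

\smallskip\noindent{\em Step 2: Short pieces are reflections.}
Let $(x,\kappa x)$ and $(x,\tau x)$ be short edges whose pieces $\kappa$ and $\tau$ satisfy $\theta_\kappa>\theta_\tau$. By Lemma~\ref{le:PF}(a), $\tau\psi_\kappa=\psi_\kappa$. By \eqref{eq:transport} and Lemma~\ref{le:distinct}, the short edge $(\tau x,\tau\kappa x)$ belongs to $\kappa$. So $\kappa\tau x=\tau\kappa x$, and the short edge $(\kappa x,\kappa\tau x)$ belongs to $\tau$.

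Thus any two short edges of different levels at a vertex lie in a {\bf square} of short edges, whose opposite sides belong to the same piece. Since $\eta_\kappa$ and $\eta_\tau$ are independent, $\Phi$ maps this square to a parallelogram. In particular, $\psi_\tau(\kappa x)$ and $\psi_\tau(x)$ have the same sign. By \eqref{eq:transport}, it follows that $\kappa\psi_\tau=\psi_\tau$.

We claim that any two short pieces with $\theta_\kappa>\theta_\tau$ have short edges at a common vertex. Join an end of a short edge of $\tau$ to an end of a short edge of $\kappa$ by a path of short edges. Call an edge high if its level exceeds $\theta_\tau$, and low otherwise. Using squares, we can reorder the path so that all its high edges come first. Squares then carry the edge of $\tau$ forward along the high edges, and the edge of $\kappa$ backward along the low edges, until they meet. This proves the claim.

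Hence a short piece $\kappa$ acts trivially on $E_\theta$ for $\theta<\theta_\kappa$. By Lemma~\ref{le:PF}(a), it acts on $E$ as the reflection in $\psi_\kappa$.

\smallskip\noindent{\em Step 3: A product decomposition.}
The short pieces generate a group which is transitive on $V$. By Step 2, it is a product of groups acting on the separate spaces $E_\theta$. So $V=\prod_\theta V_\theta$, where $V_\theta$ spans $E_\theta$, and every isometry acts factor by factor.

A short edge of level $\theta$ changes only the coordinate in $V_\theta$. It remains short if the other coordinates are changed, and such edges connect $V_\theta$. The parallelograms of Step 2 now show that $\Phi$ is {\bf additive}, that is, a sum of functions on the separate factors.

Suppose that $\sigma_\alpha$ exchanges the ends of a short edge of level $\theta$. By additivity, it does so for every value of the other coordinates. Hence it acts trivially on the other factors. Therefore, by Proposition~\ref{pr:auto}, there is a group of automorphisms which is transitive on $V_\theta$ and trivial on the other factors.

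We claim that every $\sigma=\sigma_\alpha$ acts nontrivially on only one factor. If not, group the factors so that $V=V'\times V''$ and $\sigma=\sigma'\times\sigma''$, with $\sigma'$ and $\sigma''$ both nontrivial. Let $h$ be as in the proof of Proposition~\ref{pr:auto}. By (F3), $\Phi^{\xi_0}$ attains its minimum at a point or on a single sphere. So $h$ attains its minimum on at most two vertices. This set is $\sigma$-invariant, and by additivity it is a product. Hence one of $\sigma'$ and $\sigma''$, say $\sigma'$, has a fixed point $x_0'$.

Choose $x''\ne\sigma''x''$. Then $(x_0',x'')$ and $(x_0',\sigma''x'')$ are joined by an edge parallel to $\alpha$. Applying the automorphisms above, $(x',x'')$ and $(x',\sigma''x'')$ are joined by an edge for every $x'\in V'$. By additivity, this edge is also parallel to $\alpha$. So $\sigma'$ is trivial, which is a contradiction.

\smallskip\noindent{\em Step 4: All pieces are reflections.}
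By Step 3, a piece $\rho$ acts nontrivially on exactly one $E_\theta$. So it negates an eigenfunction with eigenvalue $\theta$, and $\theta_\rho\ge\theta$.

A short piece $\kappa$ of any other level commutes with $\rho$. By additivity and \eqref{eq:piece}, it preserves $g_\rho$, and hence $\kappa\psi_\rho=\psi_\rho$. Since $\psi_\rho$ is not constant, it must be moved by some short piece of level $\theta$. By Lemma~\ref{le:PF}(a), $\theta_\rho\le\theta$. Thus $\theta_\rho=\theta$. The same lemma now shows that $\psi_\rho\in E_\theta$, and that $\rho$ is the reflection in $\psi_\rho$.
\end{proof}

Let $W$ be the group generated by all the pieces. It is a finite reflection group on $E$, and $V$ is an orbit which spans $E$. So far we only know that $W$ acts by isometries. To see that it acts by automorphisms, we need to understand pairs of reflections with disjoint supports.

\begin{lemma}\label{le:disjoint}
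Let $W_1$ be an irreducible finite reflection group, let $O$ be a nonzero orbit, and let $a$ and $a'$ be orthogonal roots such that $\langle v,a\rangle\langle v,a'\rangle=0$ for all $v\in O$. Then, in suitable standard coordinates, one of the following holds.
\begin{itemize}
\item[(a)] $W_1$ has type $A_m$, and $O$ is the set of vertices of a simplex.
\item[(b)] $W_1$ has type $B_m$ or $D_m$, and $O=\{\pm ce_i\}$.
\item[(c)] $W_1$ has type $B_m$ or $D_m$, the roots $a$ and $a'$ are proportional to $e_1\pm e_2$, and $O\subset\{\pm c\}^m$.
\end{itemize}
Here $m\ge4$ in type $D_m$.
\end{lemma}

\begin{proof}
The invariant quartic $\sum_{w\in W_1}\langle wv,a\rangle^2\langle wv,a'\rangle^2$ is not zero, but it vanishes on $O$. So it is not a multiple of $|v|^4$, and $4$ is one of the degrees of $W_1$. By the table of degrees \cite[\S3.7]{Hu}, $W_1$ has type $A_m$ with $m\ge3$, or type $B_m$, or type $D_m$.

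In type $A_m$ we may take $a=e_1-e_2$ and $a'=e_3-e_4$. Unless all but one of the coordinates of $v$ are equal, we can permute them so that $v_1\ne v_2$ and $v_3\ne v_4$. This gives (a).

In the other types, if $a,a'=e_1\pm e_2$, then $v_1^2=v_2^2$ on $O$, which gives (c). By triality, we can always choose such coordinates in type $D_4$. Otherwise, up to scaling and order, we may take $(a,a')$ to be $(e_1,e_2)$, $(e_1-e_2,e_3)$, or $(e_1-e_2,e_3-e_4)$. If $v$ has two nonzero coordinates, then a signed permutation makes both inner products nonzero. (In type $D_m$ with $m\ge5$, use the fifth coordinate to make the number of sign changes even.) This gives (b).
\end{proof}

\begin{prop}\label{pr:W}
The group $W$ acts by automorphisms, and its reflections are exactly the pieces. Two distinct pieces of the same $\sigma_\alpha$ lie in a common irreducible factor of $W$, which has type $A$, $B$ or $D$.
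\end{prop}

\begin{proof}
The orbit $V$ is a product of nonzero orbits of the irreducible factors of $W$. Hence two reflections in different factors move a common point. Let $\rho$ and $\rho'$ be distinct pieces of $\sigma=\sigma_\alpha$. They have disjoint supports, so they commute and lie in the same factor $W_1$. Thus Lemma~\ref{le:disjoint} applies to their roots and to the corresponding factor $O$ of $V$. This proves the last statement.

We claim that every edge from $\supp\rho$ to $\supp\rho'$ is short. The ends of any edge are exchanged by a reflection, so such an edge changes only the coordinate in $O$. Since $W$ preserves short edges, the short edges which change this coordinate define a connected $W_1$-invariant graph on $O$, independent of the other coordinates. We go through the cases of Lemma~\ref{le:disjoint}.

In case (a), and in case (c) for type $D_m$, the group $W_1$ is transitive on the pairs in $O$ which are exchanged by a reflection. So all these pairs are short.

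In case (b), the antipodal pairs do not connect $O$, and $W_1$ is transitive on the other pairs. So the other pairs are short. The two supports are disjoint and each is invariant under $-1$, so an edge between them is not antipodal.

Finally, case (c) for type $B_m$ cannot occur. There $O$ is a cube, and a reflection changes at most two coordinates of a vertex. By connectedness, the pairs which differ in exactly one coordinate are short. So the reflections in $e_1$ and $e_2$ are pieces. By \eqref{eq:piece} and the GKM condition, $\Phi$ maps a face in the directions $e_1,e_2$ to a nondegenerate parallelogram. But its diagonals are edges of $\rho$ and $\rho'$, and so are parallel. This contradiction completes the proof of the claim.

Now let $\rho$ be any piece of $\sigma$. Since $\sigma$ is an automorphism, $\rho$ is an automorphism provided that $A(\rho x,y)=A(x,y)$ for all $x\in\supp\rho$ and $y\notin\supp\rho$. If $\sigma y=y$, this follows from Proposition~\ref{pr:auto}. Otherwise $y$ is moved by another piece of $\sigma$. If either $(x,y)$ or $(\rho x,y)$ is an edge, then it is short by the claim. The isometry $\rho$ takes it to the other pair, which is therefore an edge of the same area.

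Every reflection in $W$ is conjugate to one of the generating reflections \cite[\S1.14]{Hu}, so it has the form $w\rho w^{-1}$ for a piece $\rho$. Since $w$ is an automorphism, $w\rho w^{-1}$ exchanges the ends of an edge. A reflection is determined by any pair which it exchanges, so $w\rho w^{-1}$ is the piece of that edge.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We first recall the graph of a coadjoint orbit; see \cite{GHZ}. Let $G$ be a compact connected semisimple group with maximal torus $T_G$, roots $R$ and Weyl group $W$. The $T_G$-fixed points of the orbit through $v_0\in\t_G^*$ are the points $v\in Wv_0$. For each root $b$ with $\langle v,b\rangle<0$, there is an edge with label $b$ from $v$ to its reflection in $b$, and these are all the edges.

Given a homomorphism $T\to T_G$, the orbit is a GKM space for $T$ exactly if the pulled back labels at each vertex are nonzero and pairwise independent. In that case the graph is unchanged, and its labels are pulled back to $\t^*$.

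By Lemma~\ref{le:12}, it remains to prove that (1) and (3) are equivalent.

\begin{proof}[Proof that (3) implies (1)]
It is enough to treat $T=T_G$. Let $(v,v')$ be an edge with label $a$, so that $\langle v,a\rangle<0<\langle v',a\rangle$. Consider an $a$-string of roots $b+ka$, other than $\pm a$, ordered by $k$. The labels at $v$ form a final segment of the string, and the labels at $v'$ form an initial segment. The reflection in $a$ exchanges these segments, so they have the same size. The order preserving bijection between them satisfies \eqref{eq:nef}.
\end{proof}

\begin{proof}[Proof that (1) implies (3)]
Normalize $\Phi$ so that $\sum_{x\in V}\Phi(x)=0$. Let $W$ be the group of Proposition~\ref{pr:W}.

\smallskip\noindent{\em Step 1: The roots.}
Let $L\subset\R^V$ be the span of the functions $\Phi^\xi\circ w$, for $\xi\in\t$ and $w\in W$. If $\rho$ is a piece, then so is $\kappa=w\rho w^{-1}$, and $\psi_\kappa\circ w=\pm\psi_\rho$ by Lemma~\ref{le:PF}(b). Since $w$ preserves areas, $g_\kappa\circ w=\pm g_\rho$. Applying \eqref{eq:piece} to $\kappa$ at the point $wx$, we see that there is a linear form $a_\rho\in L^*$ such that
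\begin{equation}\label{eq:root}
f\circ\rho=f+a_\rho(f)\,g_\rho\quad\text{for all }f\in L.
\end{equation}
Moreover, $a_\rho(\Phi^\xi)=\langle\eta_\rho,\xi\rangle$. In particular $a_\rho\ne0$, so $g_\rho\in L$ and $a_\rho(g_\rho)=-2$. Thus $\rho$ acts on $L^*$ as a reflection with root $a_\rho$ and coroot $-g_\rho$. The set $R=\{\pm a_\rho\}$ is $W$-invariant. It spans $L^*$, because a $W$-invariant function in $L$ is constant and has sum zero.

Let $\hat x\in L^*$ be evaluation at $x\in V$. The map $x\mapsto\hat x$ is equivariant. It is injective, because the signs of the functions $g_\rho$ separate points, by Step 1 of Proposition~\ref{pr:euclid}. So $W$ acts faithfully on $L^*$. Fix an invariant inner product on $L^*$. Distinct pieces are distinct orthogonal reflections, so their roots are not proportional.

Let $\pi\colon L^*\to\t^*$ be dual to the map $\xi\mapsto\Phi^\xi$. Then
\begin{equation}\label{eq:pi}
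\pi(\hat x)=\Phi(x),\qquad\pi(a_\rho)=\eta_\rho,\qquad\widehat{\rho x}-\hat x=g_\rho(x)\,a_\rho.
\end{equation}
For an edge $(x,y)$, define $\hat\eta(x,y)=(\hat y-\hat x)/A(x,y)$. This lies in $R$, projects to $\eta(x,y)$, and depends $W$-equivariantly on the edge.

\smallskip\noindent{\em Step 2: Integrality.}
Let $\rho$ and $\kappa$ be distinct pieces, let $a=a_\rho$ and $b=\pm a_\kappa$, and write $\rho b=b-ca$. We claim that $c\in\Z$. If $\rho\kappa$ has order two, then $c=0$. If it has order three, then $\rho$ and $\kappa$ are conjugate, so $|a|=|b|$ and $c=\pm1$.

Assume that the order is at least four. Since $\rho$ and $\kappa$ do not commute, they move a common vertex $x$. So $\eta_\rho$ and $\eta_\kappa$ are independent. Let $y=\kappa x$, and choose the sign of $b$ so that $b=\hat\eta(x,y)$.

Let $H=\ker\eta_\rho\cap\ker\eta_\kappa$, and let $N$ be the component of $M^H$ through $x$. The labels which are trivial on $H$ are those in $\Z\eta_\rho+\Z\eta_\kappa$. Let $\sigma_N$ be the involution of the graph of $N$ for the direction $\eta_\rho$. By Lemma~\ref{le:isotropy} and Proposition~\ref{pr:auto}, $(\rho x,\sigma_Ny)$ is an edge of $N$.

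If $\sigma_Ny=\rho y$, then this edge has label $\pi(\rho b)=\pm\eta_\kappa-c\eta_\rho$, and so $c\in\Z$.

Otherwise $\rho$ fixes $y$, and $\sigma_Ny=\rho'y$ for another piece $\rho'$ of $\sigma_{\eta_\rho}$, where $\eta_{\rho'}=k\eta_\rho$ with $k\in\Z$. The root $a'=a_{\rho'}$ is orthogonal to $a$. Write $\rho'b=b-c'a'$. Since $\rho'$ fixes $x$, our edge is the image of $(x,y)$ under $\rho\rho'$. Its label is $\pm\eta_\kappa-(c+kc')\eta_\rho$, so $c+kc'\in\Z$.

By Proposition~\ref{pr:W}, the reflections $\rho$, $\rho'$ and $\kappa$ lie in a factor of type $A$, $B$ or $D$. There, a product of two reflections has order at most four. So $\rho\kappa$ has order four, and $\cos^2\angle(a,b)=1/2$. The root $b$ is not in the span of $a$ and $a'$, because $\pi(b)$ is not proportional to $\eta_\rho$. Hence $\cos^2\angle(a',b)<1/2$, and $\rho'\kappa$ has order at most three. As we saw above, this gives $c'\in\{0,\pm1\}$. So again $c\in\Z$.

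\smallskip\noindent{\em Step 3: The orbit.}
We have shown that $R$ is a reduced crystallographic root system with Weyl group $W$. Let $G$ be the compact adjoint group with this root system. The character lattice of $T_G$ is $\Z R$, and $\pi(\Z R)\subset\ell^*$. So $\pi$ defines a homomorphism $T\to T_G$.

Let $\O$ be the coadjoint orbit through the points $\hat x$. By Proposition~\ref{pr:W}, two vertices of $M$ are adjacent exactly if a reflection in $W$ exchanges them. So $x\mapsto\hat x$ is an isomorphism from the graph of $M$ to the graph of $\O$. By \eqref{eq:pi}, the labels of $\O$ pull back to those of $M$. In particular, $\O$ is a GKM space for $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
Fix a generic $\xi$. If $z\to y$, then $\lambda(y)=\lambda(z)+1+|F(z,y)|$. So $\Psi$ is index increasing, on both $M$ and $\O$. By \cite[Theorem 1.6 and Proposition 2.3]{GT}, both spaces have integral canonical classes. These form bases over $H^*(BT;\Z)$, and their restrictions to the fixed points depend only on the labelled graph.

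Restriction to the fixed points is injective, so it identifies $H_T^*(M;\Z)$ and $H_T^*(\O;\Z)$ with the same subring of $H_T^*(V;\Z)$. The restrictions of the Chern classes and of the symplectic class are also determined by the labels. The ordinary cohomology is the quotient by the ideal generated by $\ell^*$.

On $\O$ the Schubert classes are canonical, and canonical classes are unique \cite[\S1 and Lemma 2.7]{GT}. By Graham's theorem \cite{Gr}, the $T_G$-equivariant structure constants are polynomials in the positive roots with nonnegative integer coefficients. In the construction above every root labels an edge, so the positive roots pull back to positive weights.
\end{proof}

\section{Examples}\label{se:examples}

We end with three examples. The first two illustrate Section~\ref{se:reflection}, and the third shows that the hypothesis of Theorem~\ref{th:main} cannot be weakened to a condition on Morse indices alone.

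\begin{example}
Let $T=(S^1)^2$ act on $\CP^3$ with weights $0$, $e_1$, $e_2$ and $e_1+e_2$. The graph is complete, all areas equal $1$, and the moment image is a square. The involution $\sigma_{e_1}$ exchanges the ends of two opposite sides. Since all distances equal $1$, it has two pieces, and each is a transposition. So $W=S_4$, and the proof recovers the root system $A_3$, although $T$ has rank two. This is case (a) of Lemma~\ref{le:disjoint}.
\end{example}

\begin{example}
The quadric in $\CP^4$ also has a complete graph on four vertices, namely $\pm e_1$ and $\pm e_2$. Here the sides of the square have area $1$, while the diagonals have area $2$ and are not short. For $\alpha=e_1-e_2$ we have $X_\alpha=\{e_2,-e_1\}$, and
$$d(e_2,-e_1)=1<2=d\bigl(e_2,\sigma_\alpha(-e_1)\bigr).$$
So $\sigma_\alpha$ is now a single piece, and we obtain the root system $B_2$.
\end{example}

\begin{example}\label{ex:LG}
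Consider the Grassmannian of Lagrangian subspaces of $\C^6$. The fixed points of the maximal torus are indexed by signs $\epsilon\in\{\pm1\}^3$, and the edges leaving $\epsilon$ have labels $-\epsilon_ie_i-\epsilon_je_j$ for $i\le j$. Restrict to the subtorus $T$ on which $e_1+e_2+e_3=0$; it has the same fixed points. The Pl\"ucker coordinates $x_\pm$ of the points $\pm(1,1,1)$ have weight zero, so the hyperplane section $M=\{x_++x_-=0\}$ is $T$-invariant. It contains the other six fixed points.

At $p=(1,1,-1)$, the coordinate $x_+$ has nonzero derivative along the edge with label $2e_3$, and $x_-$ vanishes to second order. So $M$ is smooth at $p$, with labels
$$-2e_1,\quad -2e_2,\quad e_3,\quad e_3-e_1,\quad e_3-e_2.$$
These are pairwise independent. By symmetry the same holds at every fixed point, so $M$ is smooth and is a GKM space of dimension ten. Its graph is five-valent with six vertices, hence complete. Therefore every generic component of the moment map is index increasing, and canonical classes exist for all of them.

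However, consider the edge from $p$ to $q=(-1,1,-1)$, which has label $-2e_1$. The labels at $q$ are
$$2e_1,\quad 2e_3,\quad -e_2,\quad e_1-e_2,\quad e_3-e_2.$$
The only one congruent to $-2e_2$ modulo $2\Z e_1$ is $2e_3$, and
$$-2e_2-2e_3=2e_1=-\eta(p,q).$$
So $M$ is not nef, and its labelled graph is not that of any coadjoint orbit.
\end{example}

\begin{thebibliography}{GW2}

\bibitem[At]{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. {\bf 14} (1982), 1--15.

\bibitem[CP]{CP} F. Campana and T. Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. {\bf 289} (1991), 169--187.

\bibitem[GW1]{GW1} O. Goertsches and M. Wiemeler, \emph{Positively curved GKM-manifolds}, arXiv:1402.2397.

\bibitem[GW2]{GW2} O. Goertsches and M. Wiemeler, \emph{Non-negatively curved GKM orbifolds}, arXiv:1802.05871.

\bibitem[GT]{GT} R. F. Goldin and S. Tolman, \emph{Towards generalizing Schubert calculus in the symplectic category}, arXiv:0904.1245.

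\bibitem[GL]{GL} T. Gonzales and C. Lowen, \emph{Structural properties of Bia\l ynicki-Birula decompositions}, arXiv:2604.27634.

\bibitem[Gr]{Gr} W. Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. {\bf 109} (2001), 599--614.

\bibitem[GHZ]{GHZ} V. Guillemin, T. Holm and C. Zara, \emph{A GKM description of the equivariant cohomology ring of a homogeneous space}, J. Algebraic Combin. {\bf 23} (2006), 21--41.

\bibitem[Ho]{Ho} D. Holmes, \emph{Hamiltonian GKM spaces via Gromov--Witten theory}, arXiv:2611.14020.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[KSZ]{KSZ} P. Konstantis, S. Sabatini and L. Zoller, \emph{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

\bibitem[Li]{Li} Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

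\bibitem[Ma]{Ma} T. Marc, \emph{Mirror graphs: graph theoretical characterization of reflection arrangements and finite Coxeter groups}, arXiv:1609.00591.

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque {\bf 408} (2019).

\bibitem[Mu]{Mu} F. M\"unch, \emph{Reflective graphs, Ollivier curvature, effective diameter, and rigidity}, preprint, 2022.

\bibitem[RV]{RV} R. Rim\'anyi and A. Varchenko, \emph{Equivariant Chern--Schwartz--MacPherson classes in partial flag varieties: interpolation and formulae}, arXiv:1509.09315.

\bibitem[To]{To} S. Tolman, \emph{Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. {\bf 131} (1998), 299--310.

\end{thebibliography}

\end{document}
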